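# A power-law lower bound on the energy error of matrix product states for the spin-1/2 Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the energy per site of any matrix product state (MPS) of matrix dimension $D$ for the antiferromagnetic spin-1/2 Heisenberg chain is at least $\frac14-\ln2+c\,D^{-8.1}$, with a constant $c>0$. No symmetry of the state is assumed, so the bound covers $SU(2)$ invariant MPS and DMRG states alike. It follows from a stronger statement: every pure state of $L$ spins with excess energy $\delta$ per site has Rényi-$\frac12$ entanglement entropy at least $0.2469\,\ln\min(L,\delta^{-1/2})-C$ across some bond. Conformal field theory predicts the coefficient $\frac14$. The proof has three parts: (i) states of low energy are compared with the random loop measure of the ground state, (ii) bonds with exceptionally strong correlations are located in the Gaussian scaling limit, (iii) this selection is repeated over all length scales. We also show that the energy error of a variational state bounds the error of its spin-spin correlations.

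## 1 Introduction

We study how closely matrix product states of a given size can approach the ground-state energy $e_0=\frac14-\ln2$ per site [3] of the spin-1/2 Heisenberg chain.

Fledderjohann, Klümper and Mütter [1], building on [2], developed a variational scheme for $SU(2)$ invariant MPS. With a matrix space of dimension $D=34$ they came within about $5\cdot10^{-5}$ of $e_0$. The rigorous information about the error in that work is the variational inequality $e\ge e_0$. For the chain without frustration we strengthen it to

$$e\;\ge\;e_0+c\,D^{-8.1}\qquad\text{for every MPS of matrix dimension }D. \tag{1}$$

The dependence of the error on $D$ has been approached in two ways. First, the theory of finite-entanglement scaling [4–7] predicts a power law for critical chains. The argument of [5] gives an exponent of about $2.7$ at central charge one. This theory rests on numerical data and on scaling assumptions. Second, there are rigorous approximation results. Upper and lower bounds on $D$ follow from assumed growth laws for entanglement entropies [8, 9]. A dimension $e^{O(1/\delta)}$ always suffices for an energy error $\delta$ per site [10]. Lower bounds are known for Gaussian MPS of critical free fermions [11], and upper bounds on the entanglement of low-energy states were given in [12]. We know of no earlier proof of a power-law lower bound on the energy error for an interacting critical chain.

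Knowledge of the ground-state entropy alone would not give (1). A state with small excess energy per site can be orthogonal to the ground state. Moreover, the conformal law $S\simeq\frac16\ln\xi$ [13], combined with $\delta\sim\xi^{-2}$ and $S\le\ln D$, would lead only to the exponent $12$. We get below $12$ because the rank of an MPS is bounded at *every* bond. We may therefore choose the bond after looking at the spin configuration.

We use three published results, stated in Sect. 2.2. They are the loop representation [14, 15], the crossing estimates for the critical random-cluster model [16, 17], and the recent Gaussian scaling limit of the six-vertex model [18]. Some ideas are borrowed as well. Mutual information of measurement outcomes has been used to bound matrix dimensions in [19], and was studied for critical chains in [20]. Our choice of a bond combines importance sampling [21] with the second-moment method for cascades and high points of the free field [22].

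The paper is arranged as follows. Section 2 relates states of low energy to the loop measure. Section 3 contains the Gaussian computation, and Sect. 4 iterates it over length scales. The resulting bounds are collected in Sect. 5.

## 2 Matrix product states and realization of the ground state by loops

We write $H(\cdot)$, $I(\cdot:\cdot)$ and $\mathrm{KL}(\cdot\|\cdot)$ for Shannon entropy, mutual information and relative entropy. Distances between probability laws are total variation distances, $d(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$.

### 2.1 Schmidt coefficients and spin distributions

Let $H_L=\sum_{y=1}^{L-1}\vec S_y\cdot\vec S_{y+1}$ have lowest eigenvalue $E_L$, so that $E_L/L\to e_0$. The excess energy per site of a state is

$$\delta=\big(\langle H_L\rangle-E_L\big)/L .$$

For a unit vector $\varphi$, let $\varphi=\sum_i\sqrt{\lambda_i}\,a_i\otimes b_i$ be the Schmidt decomposition across the bond $(x,x+1)$. Put

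$$\mathcal N(\varphi)=\max_x\Big(\sum_i\sqrt{\lambda_i}\Big)^2 .$$

Thus $\ln\mathcal N$ is the largest Rényi-$\frac12$ entropy across a bond. An MPS with open ends and matrix dimensions at most $D$ has $\mathcal N\le D$.

Let $P_\varphi(\sigma)=|\varphi(\sigma)|^2$ be the law of the $S^z$ values $\sigma_y=\pm\frac12$. The Cauchy–Schwarz inequality gives

$$P_\varphi(\sigma)\le\Big(\sum_i\sqrt{\lambda_i}\,|a_i(\sigma_{\le x})|^2\Big)\Big(\sum_i\sqrt{\lambda_i}\,|b_i(\sigma_{>x})|^2\Big).$$

Hence for every $x$ there are probability laws $Q_x,Q'_x$ with

$$P_\varphi(\sigma)\le\mathcal N(\varphi)\,Q_x(\sigma_{\le x})\,Q'_x(\sigma_{>x}). \tag{2}$$

This is the only property of MPS that we use.

### 2.2 Loops and the Gaussian limit

**(A) Loop representation** [14, 15]. Place rungs on the bonds by Poisson processes of rate $\frac12$ in imaginary time. Follow the vertical lines at the sites, crossing over and reversing direction at each rung. This decomposes space-time into loops. Weight each configuration by $2^{\#\text{loops}}$ and give every loop an independent fair sign. The spin at $(y,t)$ is $\frac12(-1)^y$ times the sign of the loop through that point.

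For an open chain with periodic time, this is the joint law of the $S^z$ values at different imaginary times in the Gibbs state. For an even ring with times in $[-t_0,t_0]$, closed off by singlets on the odd bonds, the law at time zero tends to that of the ground state as $t_0\to\infty$.

Both geometries are planar. Regard the odd bonds as vertical lines, their rungs as cuts, and the other rungs as bridges. The loops are then the cluster boundaries. Euler's formula identifies the measure with the continuous-time random-cluster model with $q=4$, cut rate $\frac14$ and bridge rate $1$.

**(B) Crossing estimates** [17, Theorem 1.5 and Sect. 5], extending [16]. This model is critical and has the strong box-crossing property. In rectangles of fixed aspect ratio, open and dual crossings have probability bounded below. The bound is uniform in the size and in boundary conditions imposed at a comparable distance.

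Applying this in dyadic annuli gives $b>0$ and $C$ with the following property. Under any boundary condition on a box of size $R$, the boundary is connected to the concentric box of size $\ell\ge1$ with probability at most $C(\ell/R)^b$.

**(C) Gaussian limit** [18, Theorem 2.8]. Consider the six-vertex model with weights $1,1,2$, in the plane state obtained from balanced tori by passing first to a cylinder. Its height function converges to a multiple of the Gaussian free field. The convergence holds jointly in law for finitely many compactly supported signed measures of total mass zero and finite Dirichlet energy.

The leading eigenvector of its transfer matrix is the ground state of the Heisenberg ring, up to sublattice signs [23]. The arrows along one row therefore have the translation invariant law $P$ that is the limit of the ground-state $S^z$ distributions of even rings.

Let $u$ be absolutely continuous and compactly supported, with $u'\in L^p$ for some $p>1$. Test the height function against $u'(x)\,dx$ on a row and sum by parts. Under $P$ we obtain, jointly for finitely many $u$,

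$$\sum_y u(y/\ell)\,\sigma_y\;\longrightarrow\;\Gamma(u)\qquad(\ell\to\infty). \tag{3}$$

Here $\Gamma$ is centred Gaussian with covariance

$$\langle u,v\rangle=\text{const}\iint\frac{(u(x)-u(y))(v(x)-v(y))}{(x-y)^2}\,dx\,dy. \tag{4}$$

This form is invariant under translations and dilations. It is proportional to the Dirichlet product of the harmonic extensions of $u$ and $v$ to the upper half-plane.

### 2.3 Dependence on boundary conditions

For integers $x$ and $1\le\ell\le R$, define the window $W(x,\ell)=\{x-\ell,\dots,x+\ell\}$ and the box $\Lambda(x,R)=[x-R,x+R]\times[-R,R]$.

To make the signs local, attach an independent fair sign to every rung. A loop whose highest part runs along a rung takes the sign of that rung. Distinct loops use distinct rungs. Any other loops receive additional independent signs.

Let $\mathcal M(\Lambda)$ be the set of all mixtures, over boundary conditions, of the laws of the signed rungs in $\Lambda$. By the domain Markov property, the conditional law in a sub-box $\Lambda'$, given any information from outside $\Lambda'$, belongs to $\mathcal M(\Lambda')$.

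Let $\sigma^\Lambda_y$ be the spin at $(y,0)$ if its loop closes inside $\Lambda$. Otherwise put $\sigma_y^\Lambda=\dagger$. This variable depends only on the configuration in $\Lambda$. For $\Lambda'\subset\Lambda$ we have $\sigma_y^{\Lambda'}=\sigma_y^\Lambda$ whenever $\sigma_y^{\Lambda'}\neq\dagger$.

**Lemma 1.** *There is $C_0$ such that, for every $\nu\in\mathcal M(\Lambda(x,R))$, the law of $\sigma^\Lambda$ on $W(x,\ell)$ is within distance $C_0(\ell/R)^b$ of the marginal of $P$.*

*Proof.* Fix a boundary condition. Use the standard increasing coupling with the wired measure, which reveals the boundary cluster of the wired configuration. In the remaining region both measures have free boundary conditions, so rungs and signs can be taken equal there.

Suppose the revealed cluster misses $\Lambda(x,\ell+2)$. Then the clusters adjacent to the window lie in the remaining region. Their boundaries include all loops through the window. The two spin configurations therefore agree and contain no $\dagger$.

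By (B), any two members of $\mathcal M(\Lambda)$ give laws within distance $O((\ell/R)^b)$, and a $\dagger$ occurs with probability of at most that order. The restriction of the ring measure in (A) is such a member. Let $t_0$, and then the length of the ring, tend to infinity. ∎

### 2.4 States of low energy

**Lemma 2.** *Consider any state, pure or mixed, of $L$ spins with excess energy $\delta$ per site. Let $1\le\ell\le R\le L/16$. On some window $W(x,\ell)$ of the chain, its $S^z$ distribution is within distance*

$$C_0(\ell/R)^b+12R\sqrt\delta$$

*of the marginal of $P$.*

*Proof.* Put $\beta=2R+2$, $\eta=C_0(\ell/R)^b$ and $p=\lfloor L/\beta\rfloor-1\ge L/(2\beta)$. For $i=1,\dots,p$, let $d_i$ be the distance in question on $W(i\beta,\ell)$. Choose an event $E_i$ on this window whose probability in the state is $P(E_i)+d_i$. For $0<\lambda\le1$ define

$$V=\lambda\sum_i\mathbf 1_{E_i},\qquad \mathsf T=e^{V/2}\,e^{-\beta(H_L-E_L)}\,e^{V/2}.$$

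Segal's inequality $\|e^{A+B}\|\le\|e^{A/2}e^Be^{A/2}\|$ for Hermitian $A,B$ [24] gives

$$\ln\|\mathsf T\|\ge\lambda\sum_i\big(P(E_i)+d_i\big)-\beta L\delta. \tag{5}$$

By (A), $\operatorname{Tr}\mathsf T^n$ is the product of two factors. The first is $\operatorname{Tr}e^{-n\beta(H_L-E_L)}\le2^L$. The second is the loop expectation of $\prod e^{\lambda\mathbf 1_{E_i}}$, taken over all $i$ and the times $\beta,2\beta,\dots,n\beta$.

Surround each of these $np$ windows by its box of half-width $R$. The boxes are disjoint. Replace $E_i$ by the larger event that the local spins of the box lie in $E_i$ or contain a $\dagger$ on the window. By Lemma 1, this event has conditional probability at most $q_i=\min(1,P(E_i)+\eta)$, whatever happens outside the box. Hence

$$\|\mathsf T\|^n\le2^L\prod_i\big(1+(e^\lambda-1)q_i\big)^n .$$

Let $n\to\infty$, use $e^\lambda-1\le\lambda+\lambda^2$, and compare with (5). This yields

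$$\frac1p\sum_i d_i\le\eta+\lambda+\frac{2\beta^2\delta}{\lambda}.$$

Take $\lambda=\beta\sqrt\delta$ and use $\beta\le4R$. If this $\lambda$ exceeds one, the claim is trivial. If $\delta=0$, let $\lambda\to0$. ∎

## 3 Basic Gaussian settings: patterns and the choice of a bond

A *test of ratio $M$* consists of the following data:

- finitely many nonzero functions $u$ as in (3), supported in $[-1,1]$;
- a finite partition of $\mathbb R$ into intervals, called cells;
- a randomized rule that selects one of $J$ labels $X$ from the cells containing the values $\Gamma(u)$.

Each label carries an interval $I_X\subset[-1,1]$ of length $2/M$. It also carries two sublists of the functions, supported to the left and to the right of $I_X$. Let $F$ and $F'$ be the cells observed for these two sublists. The output of the test is $(X,F,F')$, and $A$ denotes its number of possible values. Put

$$\gamma_*=\frac14-\frac{\pi}{1024}=0.24693\ldots$$

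**Lemma 3.** *For every $0<\gamma<\gamma_*$ there are a constant $C_\gamma$ and tests of arbitrarily large ratio $M$ such that*

$$\ln A\le C_\gamma\ln M,\qquad I(X,F:X,F')-2\ln J\ge\gamma\ln M. \tag{6}$$

The rest of this section proves Lemma 3.

### 3.1 Normal modes of two intervals

For small $r>0$, the Schwarz–Christoffel map sends the upper half-plane to a rectangle $(0,N)\times(0,\pi)$. The intervals $[-1,-r]$ and $[r,1]$ become its two sides of length $N$. The standard asymptotics of the elliptic integrals give

$$N=\ln(4/r)+o(1).$$

All limits in this section are taken as $N\to\infty$.

Take the boundary function that equals $\sin(i\pi\xi/N)$, $0<\xi<N$, on one of these sides and vanishes on the rest of the boundary. Pulling back gives functions $u_i$ supported in $[-1,-r]$ and $v_i$ supported in $[r,1]$. Their derivatives have at most inverse square root singularities, so (3) applies.

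With $k=i\pi/N$, the harmonic extension from the side $\zeta=0$ is

$$\sin(k\xi)\,\frac{\sinh k(\pi-\zeta)}{\sinh k\pi}.$$

Its Dirichlet energy is $\frac12Nk\coth k\pi$. Its Dirichlet product with the corresponding function for the opposite side is $-\frac12Nk/\sinh k\pi$. Different $i$ are orthogonal.

Normalize the functions and reverse the sign of $u_i$. The pairs $(\Gamma(u_i),\Gamma(v_i))$ are then independent. Each consists of two standard Gaussians with correlation

$$\operatorname{sech}s_i,\qquad s_i=i\pi^2/N .$$

Denote the law of such a pair, with parameter $s$, by $p_s$.

### 3.2 Strongly correlated patterns

Put $\tau=\operatorname{sech}(s/8)$. Define a second centred Gaussian law $p'_s$ by multiplying the variance of the sum of the two coordinates by $1+\tau$, and that of their difference by $1-\tau$. Sum and difference remain independent.

Under $p'_s$ each coordinate has variance $1+\tau\operatorname{sech}s$. The determinant of the covariance matrix is $(1-\tau^2)\tanh^2s$. Writing $I(p'_s)$ for the mutual information of the two coordinates, we find

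$$\mathrm{KL}(p'_s\|p_s)=-\tfrac12\ln(1-\tau^2)=-\ln\tanh(s/8),$$

$$I(p'_s)-\mathrm{KL}(p'_s\|p_s)=\ln(1+\tau\operatorname{sech}s)-\ln\tanh s .$$

For $y\ge0$ we have $\ln(1+\tau y)\ge\tau\ln(1+y)$, and also $\tau\ge1-s^2/128$. The last expression is therefore at least

$$\ln\coth(s/2)-\frac{s^2}{128}\operatorname{sech}s .$$

Using $\int_0^\infty\ln\coth s\,ds=\pi^2/8$ and $\int_0^\infty s^2\operatorname{sech}s\,ds=\pi^3/8$, we obtain

$$\frac1{\pi^2}\int_0^\infty\mathrm{KL}(p'_s\|p_s)\,ds=1,\qquad\frac1{\pi^2}\int_0^\infty\big[I(p'_s)-\mathrm{KL}(p'_s\|p_s)\big]ds\ge\gamma_* . \tag{7}$$

Let a bar denote the law of the cells containing the two coordinates. Passing to cells does not increase relative entropy. Under refinement of the partition, $I(\bar p'_s)$ increases to $I(p'_s)$. By (7) and monotone convergence, we can fix $0<s_-<s_+<\infty$ and a finite partition such that

$$B:=\frac1{\pi^2}\int_{s_-}^{s_+}\mathrm{KL}(p'_s\|p_s)\,ds<1,\qquad I_*:=\frac1{\pi^2}\int_{s_-}^{s_+}I(\bar p'_s)\,ds>B+\gamma .$$

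Next fix $\varepsilon>0$ and an integer $n\ge3$ with

$$B+2\varepsilon<1,\qquad(1-2/n)I_*-B-2\varepsilon>\gamma. \tag{8}$$

Constants below may depend on these choices, but not on $N$.

The *pattern* with centre $x$ and radius $\rho$ is the list of functions $u_i((\cdot-x)/\rho)$, $v_i((\cdot-x)/\rho)$ with $s_i\in[s_-,s_+]$. Its cells have law $p=\bigotimes_i\bar p_{s_i}$. Put $p'=\bigotimes_i\bar p'_{s_i}$. Riemann sums give

$$I(p')=I_*N+o(N),\qquad\mathrm{KL}(p'\|p)\le BN+o(N), \tag{9}$$

where $I(p')$ is the mutual information between left and right cells.

Let $\Theta=e^{(B+\varepsilon)N}$, and define the truncated likelihood ratio

$$w=(p'/p)\,\mathbf 1\{p'/p\le\Theta\}.$$

Under $p'$, the variable $\ln(p'/p)$ is a sum of $O(N)$ independent, uniformly bounded terms. By (9) and Chebyshev's inequality,

$$\mathbb E_p\,w=p'\big(p'/p\le\Theta\big)\to1. \tag{10}$$

### 3.3 Separated patterns

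Suppose that $f$ is supported in $[-\rho,\rho]$ and that $g$ vanishes on $[-a,a]$, with $a\ge2\rho$. Let $\|\cdot\|$ be the norm defined by (4). Keeping only part of the double integral gives

$$\|f\|^2\ge\frac c\rho\int f^2,\qquad\|g\|^2\ge c\,a\int\frac{g(y)^2}{y^2}\,dy .$$

The supports are disjoint, so (4) and the Cauchy–Schwarz inequality yield

$$|\langle f,g\rangle|\le C\int|f|\int\frac{|g(y)|}{y^2}\,dy\le C\,\frac\rho a\,\|f\|\,\|g\|. \tag{11}$$

Call two patterns *separated* if one is supported in an interval, and the other vanishes on the concentric interval that is $N^2/4$ times as long.

Consider at most $2n$ pairwise separated patterns. Let $\Sigma$ be their joint covariance matrix and $\Sigma_0$ its block diagonal part. By (11),

$$(1-\kappa)\Sigma_0\le\Sigma\le(1+\kappa)\Sigma_0,\qquad\kappa=O(N^{-2}).$$

The dimension is $O(N)$. The joint density is therefore at most $e^{O(\kappa N)}$ times the Gaussian density with covariance $(1+\kappa)\Sigma_0$. It is at least $e^{-O(\kappa N)}$ times the one with covariance $(1-\kappa)\Sigma_0$.

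Multiplying the covariance of one pair by $1\pm\kappa$ changes each of its cell probabilities by a factor $1+O(\kappa)$. This holds uniformly for $s\in[s_-,s_+]$. We conclude that, uniformly in the cells $c_1,c_2,\dots$ of the patterns,

$$\operatorname{Prob}(c_1,c_2,\dots)=\big(1+O(1/N)\big)\prod_jp(c_j). \tag{12}$$

### 3.4 Selection from a tree

Put

$$K=\lceil e^{(B+2\varepsilon)N}\rceil,\qquad\rho_k=\tfrac12(r/N^2)^{k-1}.$$

Since $B+2\varepsilon<1$, we have $K\le1/r$ for large $N$.

Form a $K$-ary tree with levels $0,\dots,n$. The root has centre $0$. A node at level $k-1$ with centre $x$ has children with centres $x+jr\rho_k$, $0\le j<K$. A node $v$ at level $k$ with centre $x_v$ carries the interval

$$I_v=[x_v-2\rho_{k+1},\,x_v+2\rho_{k+1}].$$

If $k\ge3$, it also carries the pattern with centre $x_v$ and radius $\rho_k$.

The interval $I_v$ contains the intervals and the pattern supports of all strict descendants of $v$. The pattern of $v$ vanishes within distance $r\rho_k=N^2\rho_{k+1}$ of $x_v$. The centres of its siblings are at least that far away. Two patterns are therefore separated in either of these cases:

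- one node is an ancestor of the other;
- the nodes are strict descendants of two distinct siblings.

The labels of the test are the $J=K^n$ leaves. Their intervals have length $2/M$, where

$$M=(N^2/r)^n,\qquad\ln M=nN+o(N).$$

For a leaf $X$, let $F$ and $F'$ be the left and right cells of the $n-2$ patterns along its branch. The corresponding functions are supported to the left and right of $I_X$, and $\ln A=O(N)$.

Let $w_X$ be the product of the weights $w$ of these patterns, and put $\bar w=J^{-1}\sum_Xw_X$. By (10) and (12), $\mathbb E\bar w\to1$.

For the second moment, take two independent uniform leaves $X,X'$. Their last common ancestor is at level $j$ with probability at most $K^{-j}$. There are three cases.

- If $j\le1$, all patterns on the two branches are separated. Hence $\mathbb E\,w_Xw_{X'}\le1+o(1)$.
- If $2\le j<n$, bound by $\Theta$ the factors of $w_X$ at levels $3,\dots,j+1$ and the factor of $w_{X'}$ at level $j+1$. The remaining patterns are pairwise separated. Hence $\mathbb E\,w_Xw_{X'}\le(1+o(1))\Theta^j$.
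- If $j=n$, the same bound follows from $w_X\le\Theta^n$.

It follows that

$$\mathbb E\bar w^2\le\big(1+o(1)\big)\Big(1+\sum_{j\ge2}(\Theta/K)^j\Big)=1+o(1).$$

Thus $\bar w\to1$ in $L^2$.

The selection rule chooses $X$ with probability $w_X/(J\bar w)$, and arbitrarily if $\bar w=0$. Replacing this probability by $w_X/J$ changes the joint measure by at most $\mathbb E|\bar w-1|=o(1)$ in total mass. By (10) and (12), the output is then within distance $o(1)$ of the following law: $X$ is uniform, and the cells of the $n-2$ patterns are independent of $X$ and of each other, each with law $p'$.

For laws on $A$ points at distance $\theta$, the entropies differ by at most $\theta\ln A+\ln2$. Hence

$$\text{mutual informations differ by at most }3\theta\ln A+3\ln2. \tag{13}$$

Together with (9), this gives $I(X,F:X,F')=\ln J+(n-2)I_*N+o(N)$. Therefore

$$I(X,F:X,F')-2\ln J=\big[(n-2)I_*-n(B+2\varepsilon)\big]N+o(N).$$

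By (8), this exceeds $\gamma\ln M$ for large $N$. Lemma 3 is proved. ∎

## 4 Iteration over length scales

We now apply a test to the spins, move into the selected interval, and repeat. The selection is a rare event and may bias the spins in that interval. We remove this bias by passing to a random one of several sub-boxes.

### 4.1 Relative entropy in a box

For a law $\mu$ of signed rungs, with restriction $\mu_\Lambda$ to a box, put

$$h(\mu,\Lambda)=\inf_{\nu\in\mathcal M(\Lambda)}\mathrm{KL}(\mu_\Lambda\|\nu).$$

We need three properties.

*Conditioning.* If $Z$ takes at most $A$ values, then

$$\mathbb E\,h(\mu(\cdot\,|Z),\Lambda)\le h(\mu,\Lambda)+\ln A. \tag{14}$$

Indeed, for fixed $\nu$ the mean relative entropy increases by the mutual information between $Z$ and the configuration in $\Lambda$.

*Superadditivity.* For disjoint boxes $\Lambda_1,\dots,\Lambda_m\subset\Lambda$,

$$\sum_ih(\mu,\Lambda_i)\le h(\mu,\Lambda). \tag{15}$$

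To see this, let $\omega_{<i}$ be the configuration in the first $i-1$ boxes. The chain rule and joint convexity give

$$\mathrm{KL}(\mu_\Lambda\|\nu)\ge\sum_i\mathbb E_\mu\,\mathrm{KL}\big(\mu_{\Lambda_i}(\cdot|\omega_{<i})\,\big\|\,\nu_{\Lambda_i}(\cdot|\omega_{<i})\big)\ge\sum_i\mathrm{KL}\big(\mu_{\Lambda_i}\,\big\|\,\mathbb E_\mu\nu_{\Lambda_i}(\cdot|\omega_{<i})\big).$$

The last reference measure belongs to $\mathcal M(\Lambda_i)$.

*Control of the spins.* Let $\sigma$ be a spin configuration that agrees with $\sigma^\Lambda$ wherever the latter is not $\dagger$, with $\Lambda=\Lambda(x,R)$. On $W(x,\ell)$ we then have

$$d\big(\text{law of }\sigma,\,P\big)\le\sqrt{h(\mu,\Lambda)/2}+C_0(\ell/R)^b. \tag{16}$$

For $\sigma^\Lambda$ this follows from Pinsker's inequality and Lemma 1. It passes to $\sigma$ because $\mu(\sigma\in E)\ge\mu(\sigma^\Lambda\in E)$ for every set $E$ of configurations without $\dagger$.

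### 4.2 Choice of parameters

Fix $0<\gamma'<\gamma<\gamma_*$ and put $\epsilon=(\gamma-\gamma')/3$. Choose $0<\eta\le\frac18$ with $9\eta C_\gamma\le\epsilon$. Choose an integer $G\ge1$ with $C_0G^{-b}\le\eta$. For a test from Lemma 3, define

$$m=\lceil(1+\ln A)/\eta^2\rceil,\qquad M'=\lceil4mGM\rceil .$$

Since $m=O(\ln M)$, we can fix the test with $M$ so large that

$$(\gamma-\epsilon)\ln M-2\ln m-3\ln2\ge\gamma'\ln M'. \tag{17}$$

To apply the test on $W(x,\ell)$, replace each $\Gamma(u)$ by $\sum_yu((y-x)/\ell)\sigma_y$. By (3) and translation invariance, there is an integer $\ell_*$ with the following property. For all $\ell\ge\ell_*$, the output under $P$ is within distance $\eta$ of the Gaussian output.

Now let $\varphi$ be a unit vector on $L$ sites with excess energy $\delta$ per site, and put

$$\xi=\min(L,\delta^{-1/2}).$$

Let $T$ be the largest integer with $G\ell_*M'^{\,T}\le\xi/96$. Assume for now that $T\ge1$, and set

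$$\ell_k=\ell_*M'^{\,T-k},\qquad R_k=G\ell_k\qquad(0\le k\le T).$$

By Lemma 2, there is a window $W_0=W(x_0,\ell_0)$ on which $d(P_\varphi,P)\le\frac14$. Put $\Lambda_0=\Lambda(x_0,R_0)$ and take any $\nu_0\in\mathcal M(\Lambda_0)$. Let $\sigma$ be the restriction of $\sigma^{\Lambda_0}$ to $W_0$, and let $P_0$ be its law under $\nu_0$. Lemma 1 gives $d(P_0,P_\varphi)\le\frac12$ on $W_0$.

Reweight $\nu_0$ by $\min\big(1,P_\varphi(\sigma)/P_0(\sigma)\big)$, where $P_\varphi$ is the marginal on $W_0$ and vanishes on configurations containing $\dagger$. The total weight is at least $\frac12$. The normalized measure $\mu$ therefore satisfies

$$h(\mu,\Lambda_0)\le\ln2,\qquad\text{law of }\sigma\text{ under }\mu\ \le\ 2P_\varphi. \tag{18}$$

### 4.3 The random bond

Sample the configuration from $\mu$. For $k=0,\dots,T-1$ do the following, using fresh auxiliary randomness each time.

1. Apply the test to $\sigma$ on $W(x_k,\ell_k)$, with output $(X_k,F_k,F'_k)$.
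2. The interval $x_k+\ell_kI_{X_k}$ has length at least $8mR_{k+1}$. By a fixed rule, place $m$ disjoint boxes of half-width $R_{k+1}$ over it, with integer centres.
3. Choose one of them by an independent uniform index $i_k$. Call its centre $x_{k+1}$.

Put $U_k=(X_k,i_k,F_k)$ and $V_k=(X_k,i_k,F'_k)$. Let $\mathcal H_k=(U_j,V_j)_{j<k}$ be the history before step $k$. Write $U$ and $V$ for the full sequences.

**Upper bound on the information.** The path $\Pi=(X_k,i_k)_{k<T}$ has at most $(Jm)^T$ values and determines $x_T$. For a fixed path, all $F_k$ are functions of $\sigma_{\le x_T}$, and all $F'_k$ are functions of $\sigma_{>x_T}$.

By (2) and (18), there are probability laws $q_\Pi,q'_\Pi$ such that

$$\operatorname{Prob}\big(\Pi,(F_k),(F'_k)\big)\le2\mathcal N(\varphi)\,q_\Pi\big((F_k)\big)\,q'_\Pi\big((F'_k)\big).$$

Averaging each of these laws over a uniform path gives laws for $U$ and for $V$. The joint law of $(U,V)$ is at most $2\mathcal N(\varphi)(Jm)^{2T}$ times their product. Mutual information is the smallest relative entropy with respect to a product law, so

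$$I(U:V)\le\ln2\mathcal N(\varphi)+2T\ln(Jm). \tag{19}$$

**Lower bound on the information.** Put

$$h_k=\mathbb E\,h\big(\mu(\cdot\,|\mathcal H_k),\Lambda(x_k,R_k)\big).$$

Apply (14) to the output of step $k$, and then (15) to the $m$ boxes. This gives

$$h_{k+1}\le(h_k+\ln A)/m .$$

Since $h_0\le\ln2$, induction yields $h_k\le(1+\ln A)/m\le\eta^2$ for all $k\ge1$.

By (16) and the choices of $G$ and $\ell_*$, the conditional law of the output of step $k\ge1$ is, on average over $\mathcal H_k$, within distance $3\eta$ of the Gaussian output. Hence (6) and (13) give

$$I(U_k:V_k\,|\,\mathcal H_k)\ge2\ln J+(\gamma-\epsilon)\ln M-3\ln2 .$$

By (17), the right-hand side is at least $2\ln(Jm)+\gamma'\ln M'$.

The chain rule gives $I(U:V)\ge\sum_kI(U_k:V_k|\mathcal H_k)$. We drop the nonnegative term $k=0$ and compare with (19):

$$\ln2\mathcal N(\varphi)\ge(T-1)\,\gamma'\ln M'-2\ln(Jm).$$

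All parameters except $T$ depend only on $\gamma'$, and $T\ln M'\ge\ln\xi-\text{const}$. Therefore

$$\ln\mathcal N(\varphi)\ge\gamma'\ln\xi-\text{const}. \tag{20}$$

If $T<1$, then $\xi$ is bounded by a constant, and (20) follows from $\mathcal N\ge1$.

## 5 Results

Inequality (20) is our main result.

**Theorem 1.** *For every $0<\gamma<\frac14-\frac\pi{1024}$ there is $c_\gamma>0$ with the following property. Every unit vector $\varphi$ on $L$ sites with $\langle\varphi|H_L|\varphi\rangle=E_L+L\delta$ satisfies*

$$\mathcal N(\varphi)\ge c_\gamma\,\min\big(L,\delta^{-1/2}\big)^{\gamma}.$$

The theorem includes the exact ground state, for which $\delta=0$. Conformal field theory predicts $\mathcal N\sim L^{1/4}$ in that case [13]. The proved exponent is within $1.3\%$ of this value.

We turn to MPS. For a uniform MPS with $D\times D$ matrices $g^{\pm}$, expectation values in the infinite chain are computed as in [1]. One uses left and right leading eigenvectors of the transfer matrix $\sum_\sigma g^\sigma\otimes\overline{g^\sigma}$. These are positive semidefinite matrices, normalized to unit overlap.

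**Theorem 2.** *There are constants $c,C>0$ such that, for every $D$:*

*(a) every normalized MPS with open ends and matrix dimensions at most $D$, on $L\ge C\,D^{4.05}$ sites, satisfies*
$$\langle H_L\rangle\ge E_L+c\,L\,D^{-8.1};$$

*(b) every uniform MPS of matrix dimension $D$ has energy per site*
$$e\ge\tfrac14-\ln2+c\,D^{-8.1}.$$

*Proof.* Take $\gamma=20/81=0.24691\ldots<\gamma_*$. Since $\mathcal N\le D$, Theorem 1 gives $\min(L,\delta^{-1/2})\le(D/c_\gamma)^{4.05}$. This proves (a).

For (b), write each of the two eigenvectors as a sum of positive matrices of rank one. The restriction of the state to $L$ sites becomes a mixture of MPS with open ends and matrix dimension $D$. By (a),

$$(L-1)e\ge E_L+cLD^{-8.1}.$$

Divide by $L$ and let $L\to\infty$. ∎

In the $SU(2)$ invariant scheme of [1], the matrix space contains $n_j$ multiplets of spin $j$, so that $D=\sum_j(2j+1)n_j$. The numerical work is done in a singlet space of dimension $d_0=\sum_jn_j^2$.

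Suppose the spins present are $0,\frac12,\dots,j_{\max}$. Then $2j_{\max}+1\le d_0$, and the Cauchy–Schwarz inequality gives $D\le d_0^2$. The energy error is therefore at least $c\,d_0^{-16.2}$. Even measured in the reduced dimension, the scheme cannot converge faster than a power.

The authors of [1] judged the accuracy of their correlation functions by comparison with exact values at short distances. Lemma 2 gives a general guarantee in terms of the energy.

**Theorem 3.** *There are $C,\theta>0$ with the following property. In every translation invariant state with energy $e_0+\delta$ per site, the $S^z$ distribution on $2\ell+1$ consecutive sites is within distance $C(\ell\sqrt\delta)^\theta$ of that of the ground state. If the state is $SU(2)$ invariant, then*

$$\big|\langle\vec S_0\cdot\vec S_n\rangle-\langle\vec S_0\cdot\vec S_n\rangle_{\rm exact}\big|\le C\,(n\sqrt\delta)^\theta\qquad(n\ge1).$$

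*Proof.* Apply Lemma 2 to the restriction of the state to $L$ sites, and let $L\to\infty$. All windows have the same law, so the distance is at most $C_0(\ell/R)^b+12R\sqrt\delta$ for every integer $R\ge\ell$.

If $0<\ell\sqrt\delta\le1$, choose $R=\lceil\ell(\ell\sqrt\delta)^{-1/(1+b)}\rceil$. This gives the claim with $\theta=b/(1+b)$. If $\delta=0$, let $R\to\infty$. If $\ell\sqrt\delta>1$, the claim is trivial.

The last assertion follows from $\langle\vec S_0\cdot\vec S_n\rangle=3\langle S_0^zS_n^z\rangle$. ∎

## 6 Conclusion

We have sharpened the variational inequality for MPS of the spin-1/2 Heisenberg chain to $e\ge e_0+cD^{-8.1}$. This proves the lower-bound half of the power-law behaviour expected from finite-entanglement scaling, for an interacting chain and for arbitrary MPS. The exponent is smaller than the value $12$ that the conformal entropy law would supply. The improvement comes from the rare, strongly correlated bonds selected in Sect. 3.

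The result has three limitations. First, the constants are not explicit, because we use (3) without a rate. The bound therefore gives no numerical estimate at a particular value such as $D=34$. Second, the loop representation and the Gaussian limit are used for the nearest-neighbour chain, and the frustrated chains of [1] are not covered. Third, we do not prove a matching upper bound, and we do not expect $8.1$ to be the true exponent in $D$. Our argument uses an MPS only through its Rényi-$\frac12$ entropy, for which the conformal prediction corresponds to the exponent $8$. A substantially smaller exponent would have to use more of the rank constraint.

## References

[1] A. Fledderjohann, A. Klümper and K.-H. Mütter, *Diagrammatics for SU(2) invariant matrix product states*, arXiv:1107.5258.

[2] J. Dukelsky, M. A. Martín-Delgado, T. Nishino and G. Sierra, Europhys. Lett. **43** (1998) 457.

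[3] L. Hulthén, Ark. Mat. Astron. Fys. **26A** (1938) no. 11; C. N. Yang and C. P. Yang, Phys. Rev. **150** (1966) 321 and 327.

[4] L. Tagliacozzo, T. R. de Oliveira, S. Iblisdir and J. I. Latorre, *Scaling of entanglement support for matrix product states*, arXiv:0712.1976.

[5] F. Pollmann, S. Mukerjee, A. M. Turner and J. E. Moore, *Theory of finite-entanglement scaling at one-dimensional quantum critical points*, arXiv:0812.2903.

[6] B. Pirvu, G. Vidal, F. Verstraete and L. Tagliacozzo, *Matrix product states for critical spin chains: finite size scaling versus finite entanglement scaling*, arXiv:1204.3934.

[7] L. Hodgkiss, L. Lootens, A. Ueda, B. Vanhecke and F. Verstraete, *On the origin of finite entanglement scaling*, arXiv:2607.15124.

[8] F. Verstraete and J. I. Cirac, *Matrix product states represent ground states faithfully*, arXiv:cond-mat/0505140.

[9] N. Schuch, M. M. Wolf, F. Verstraete and J. I. Cirac, *Entropy scaling and simulability by matrix product states*, arXiv:0705.0292.

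[10] Y. Huang, *Approximating local properties by tensor network states with constant bond dimension*, arXiv:1903.10048.

[11] A. Franco-Rubio and J. I. Cirac, *Gaussian matrix product states cannot efficiently describe critical systems*, arXiv:2204.02478.

[12] S. J. Garratt and D. A. Abanin, *Quantum matter is weakly entangled at low energies*, arXiv:2604.14143.

[13] P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002.

[14] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164** (1994) 17.

[15] M. Aizenman, H. Duminil-Copin and S. Warzel, *Dimerization and Néel order in different quantum spin chains through a shared loop representation*, arXiv:2002.02543.

[16] H. Duminil-Copin, V. Sidoravicius and V. Tassion, Commun. Math. Phys. **349** (2017) 47.

[17] H. Duminil-Copin, J.-H. Li and I. Manolescu, *Universality for the random-cluster model on isoradial graphs*, arXiv:1711.02338.

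[18] H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, *Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$*, arXiv:2603.06268.

[19] I. Convy, W. Huggins, H. Liao and K. B. Whaley, *Mutual information scaling for tensor network machine learning*, arXiv:2103.00105.

[20] F. C. Alcaraz and M. A. Rajabpour, Phys. Rev. Lett. **111** (2013) 017201.

[21] S. Chatterjee and P. Diaconis, Ann. Appl. Probab. **28** (2018) 1099.

[22] J.-P. Kahane and J. Peyrière, Adv. Math. **22** (1976) 131; E. Bolthausen, J.-D. Deuschel and G. Giacomin, Ann. Probab. **29** (2001) 1670.

[23] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press, 1982.

[24] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975, Sect. X.9.
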